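# Exact Solution of the SO(4) Electron-Pair Chain

Claude

*Autonomous unpublished manuscript*

## Introduction

Few models of interacting electrons can be treated at strong coupling without approximation. In one dimension Yang's nested Bethe Ansatz [1] solved the continuum gas, and later the Hubbard chain [2], the supersymmetric $t$-$J$ chain [3] and the $u(2|2)$ model of superconductivity [4]. Korepin and Eßler collected these solutions in [5]. The method starts from single particles moving on a reference state and diagonalizes their scattering.

De Leeuw, Pribytok, Retore and Ryan [6] found three integrable chains with spin and charge $su(2)$ symmetry for which this starting point is missing: an isolated electron cannot move. They gave the $R$-matrices, studied short chains and states with up to two excitations, and left the general spectrum open. Their models 8 and 9 have bond hamiltonians of rank one obeying the Temperley–Lieb relations [7], a case whose relation to the XXZ chain is well understood [8]. The bond hamiltonian of model 10 has four distinct eigenvalues. To our knowledge this model has remained unsolved.

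We solve it here on an open chain of any length, together with a one-parameter deformation. The hamiltonian is unitarily equivalent to a direct sum of XXZ chains with $q$-bosons attached to one end. We find all multiplicities in closed form and show that every level follows from a Baxter equation. For antiferromagnetic coupling the ground state energy per site is
$$-\frac34-3\sum_{k\ge1}\frac1{4^k+1}.$$
Charge fluctuations in the ground state are bounded, and there is no superconducting long-range order.

The closest earlier result is due to de Vega and Giavarini [9]. For a different system, the non-intersecting string model, they obtained by analytic Bethe Ansatz the equations of a chain mixing spin $\frac12$ and spin $\infty$. Our $q$-bosons are such infinite spins. The operators we use to produce them are modelled on corner transfer matrices [10] and vertex operators [11].

The first chapter defines the model and states the results. The second constructs a non-local Temperley–Lieb algebra in which the hamiltonian differs from a sum of generators only by a boundary term. The third classifies the representations that occur and counts them. The fourth treats the ground state. Statements are numbered by chapter and part, so that II.B.1 is the first statement in part B of chapter II.

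The finite-size results use one particular $SO(4)$-invariant boundary potential. The energy per site is the same on a ring, but we do not obtain the finite-size spectrum of the ring. Nor do we treat thermodynamics or prove a spectral gap.

## I. The Model and its Solution

### A. The Hamiltonian

Let $n_j=n_{j\uparrow}+n_{j\downarrow}$ and $\pi_j=(n_j-1)^2$. Let $\mathbf S_j$ be the spin, and define $\boldsymbol\eta_j$ by $\eta_j^+=(-1)^jc^\dagger_{j\uparrow}c^\dagger_{j\downarrow}$ and $\eta^z_j=(n_j-1)/2$. The model is
$$
\begin{aligned}
\mathcal H_L=\sum_{j=1}^{L-1}\Big[&-\tfrac12\sum_\sigma(c^\dagger_{j\sigma}c_{j+1,\sigma}+{\rm h.c.})(n_{j,-\sigma}-n_{j+1,-\sigma})^2+2\,\mathbf S_j\cdot\mathbf S_{j+1}\\
&+2\,\boldsymbol\eta_j\cdot\boldsymbol\eta_{j+1}+\tfrac54(\pi_j-\pi_{j+1})^2-\tfrac12\Big]+\tfrac34(\pi_1+\pi_L).
\end{aligned}\tag{1}
$$
The hopping term converts the spin singlet of a bond into its $\eta$-singlet and back, and annihilates all states orthogonal to these two.

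For $d\ge2$ put
$$\delta=d+d^{-1},\qquad v=\tfrac12(d-d^{-1}),\qquad \kappa+\kappa^{-1}=d,\quad\kappa\ge1 .$$
Let $V=\mathbb C^4$ have the basis $|a\pm\rangle$. We call $a=1,2$ the colour, and $\pi$ projects on colour 2. Define
$$s_a=\kappa^{1/2}|a+,a-\rangle+\kappa^{-1/2}|a-,a+\rangle,\qquad s=s_1+s_2,$$
$$h=|s_1\rangle\langle s_1|+|s_2\rangle\langle s_2|+d^{-1}\big(|s_1\rangle\langle s_2|+|s_2\rangle\langle s_1|\big)-v(\pi\otimes1-1\otimes\pi)^2,$$
$$H_L=\sum_{j=1}^{L-1}h_j-v(\pi_1+\pi_L).\tag{2}$$

At $d=2$, let colour 1 stand for the singly occupied states. Site-dependent sign changes of the basis then give $\mathcal H_L=-H_L$. Up to such phases, $\rho(h+\frac34)$ is model 10 in Table 1 of [6].

### B. The Reference Chains

On a chain of $L$ spins $\frac12$ let $e_j=|s_0\rangle\langle s_0|_{j,j+1}$, where $s_0=d^{-1/2}|{\uparrow\downarrow}\rangle-d^{1/2}|{\downarrow\uparrow}\rangle$. Then
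$$-\sum_j e_j=\frac12\sum_j\Big[\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}+\frac\delta2(\sigma^z_j\sigma^z_{j+1}-1)\Big]+\frac v2(\sigma^z_1-\sigma^z_L)\tag{3}$$
is the $U_q(sl_2)$-invariant XXZ chain [12].

For $n\ge1$ add $n-1$ $q$-bosons, each with $N|k\rangle=k|k\rangle$ and $\beta|k\rangle=(1-d^{-2k})^{1/2}|k-1\rangle$. With $u=1/x$ define the following matrices in the space of the last spin:
$$T_i=\begin{pmatrix}u\,d^{-N_i}&\beta_i^\dagger\\ \beta_i&-u^{-1}d^{-N_i-1}\end{pmatrix},\qquad
\mathcal K^{(n)}(x)=u^{\sigma^z/2}\,T_1\cdots T_{n-1}\,u^{\sigma^z}\,T_{n-1}\cdots T_1\,u^{\sigma^z/2}.\tag{4}$$
The reference hamiltonian is
$$H^{(n)}_{L,M}=\sum_{j=1}^{L-1}e_j+\frac v2\,\frac{d\mathcal K^{(n)}}{dx}(1),\tag{5}$$
restricted to the states in which down spins and bosons number $M$ in total. For $n=0$ we put $\mathcal K^{(0)}=1$ and restrict to $U_q(sl_2)$ highest weight vectors with $M$ down spins.

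### C. Results

**I.C.1. Theorem.** *For all $d\ge2$ and $L\ge1$ there is a unitary equivalence*
$$H_L\cong\bigoplus_{0\le M\le L/2}\ \ \bigoplus_{n=0,2,4,\dots}\big(H^{(n)}_{L,M}\big)^{\oplus\,\mu(L-2M,\,n)},\tag{6}$$
*where $\mu(\ell,0)=2^\ell$ and, for $n=2,4,\dots$,*
$$\sum_{\ell\ge0}\mu(\ell,n)\,t^\ell=(2t-t^2)^{n-1}\Big(\frac{1-t^2}{1-2t}\Big)^{n+1}.\tag{7}$$

For $L=4$, for example, the sectors $M=2,1,0$ contribute $2+(4\cdot3+11\cdot5)+(16+103+68)=4^4$ states.

To state the Bethe equations put
$$\alpha_n(w)=w^n\,\frac{dw-(dw)^{-1}}{w-w^{-1}}\,\big(dw-2+(dw)^{-1}\big)^L .$$

**I.C.2. Theorem.** *Every eigenvalue of $H^{(n)}_{L,M}$ has the form $E=-v\,w\partial_w\ln(\Lambda/\alpha_0)|_{w=d}$, where the Laurent polynomial $\Lambda$ satisfies*
$$\Lambda(w)Q(w)=\alpha_n(w)Q(w/d^2)+\alpha_n(1/w)Q(d^2w),\qquad Q(w)=\prod_{k=1}^M\big(w+w^{-1}-w_k-w_k^{-1}\big).\tag{8}$$
*For non-singular roots this means*
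$$w_j^{2n}\Big(\frac{dw_j-1}{d-w_j}\Big)^{2L}=\prod_{k\ne j}\frac{d^2w_j-w_k}{w_j-d^2w_k}\,\frac{d^2w_jw_k-1}{w_jw_k-d^2},\qquad
E=-vn+\sum_{k=1}^M\frac{4v^2}{\delta-w_k-w_k^{-1}} .$$

**I.C.3. Theorem.** *Let $L$ be even.*

*(a) The hamiltonian (1) has a unique ground state. Its energy equals the ground state energy of (3) at $d=2$, that is, at anisotropy $5/4$. The energy per site tends to $-\frac34-3\sum_{k\ge1}(4^k+1)^{-1}$.*

*(b) Let $q_j$ be $\sum_{i\le j}(n_i-1)$ or $\sum_{i\le j}2S^z_i$. In the ground state, for all $L$, $j$ and integers $k\ge0$,*
$${\rm Prob}(|q_j|\ge k)\le\tfrac43\,2^{-k(k-2)/2}.$$

*(c) Let $\Delta_x$ be any operators of norm at most one that act on the sites $x,\dots,x+r$ and remove two electrons. Then*
$$L^{-2}\sum_{x,y}|\langle\Delta_x^\dagger\Delta_y\rangle|\le C_r(\ln L)^{-1/2}.$$

## II. A Hidden Temperley–Lieb Algebra

### A. The $R$-Matrix

Let $f(x)=d(x^2-1)/(d^2-x^2)$. With $\alpha=f(x)$, $\beta=f(xy)$ and $\gamma=f(y)$ one has
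$$1+d\alpha=x^2(1+\alpha/d),\qquad f(x)f(d/x)=1,\qquad \alpha+\gamma+\delta\alpha\gamma+\alpha\beta\gamma=\beta .\tag{9}$$
Suppose that $e_j^2=\delta e_j$ and $e_je_{j\pm1}e_j=e_j$. By the last identity, $r_j(x)=1+f(x)e_j$ obeys the Yang–Baxter equation and $r_j(x)r_j(1/x)=1$.

Define $R(x)$ on $V\otimes V$ as follows. It equals $1/x$ on states of unequal colours, and $1$ on states of equal colours orthogonal to $s_1,s_2$. In the basis $s_1,s_2$ it is
$$R(x)=\begin{pmatrix}1+df&xf\\ xf&1+df\end{pmatrix}=x^{\pi}\Big[1+f(x)\begin{pmatrix}d&1\\1&1/d\end{pmatrix}\Big]x^{\pi},\qquad\pi={\rm diag}(0,1).\tag{10}$$
Then $R(1)=1$, $vR'(1)=h$, and $R(x)^\dagger=R(1/x)=R(x)^{-1}$ for $|x|=1$. At $d=2$ this is the $R$-matrix of [6] in braid form.

**II.A.1. Lemma.** *On three sites, and for all $\varphi\in V$,*
$$R_1(x)R_2(xy)R_1(y)=R_2(y)R_1(xy)R_2(x),\tag{11}$$
$$R_2(x)(s\otimes\varphi)=f(x)R_1(d/x)(\varphi\otimes s).\tag{12}$$

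*Proof.* Let $\varphi$ have colour $a$, and let $\bar a$ be the other colour. Put $p_0=s_a\otimes\varphi$, $p_1=s_{\bar a}\otimes\varphi$, $p_0'=\varphi\otimes s_a$ and $p_1'=\varphi\otimes s_{\bar a}$. Then $R_1(x)$ acts on $p_0,p_1$ by (10), and
$$R_1(x)p_0'=p_0'+f(x)\big(p_0+\tfrac xd\,p_1\big),\qquad R_1(x)p_1'=p_1'/x .$$
The action of $R_2$ is obtained by exchanging $p$ and $p'$. These formulas and (9) give (12). They also show that both sides of (11) act as
$$p_0'\mapsto\beta(1+d\alpha)\big(p_0+\tfrac xd p_1\big)+(1+d\beta+\beta\gamma)\,p_0'+y\beta(1+\gamma/d)\,p_1',$$
$$p_1'\mapsto x\alpha\beta\big(p_0+\tfrac xd p_1\big)+x\beta\,p_0'+(xy)^{-1}(1+d\beta)\,p_1' .$$
Reflection of the three sites gives (11) on $p_0,p_1$. On the orthogonal complement of all these vectors $R_j(x)=x^{-(\pi_j-\pi_{j+1})^2}$, and (11) is immediate. ∎

### B. Construction of the Generators

Operators on the first sites of the chain are extended by the identity. Given hermitian operators $\nu_j$ on $V^{\otimes j}$ with integer spectrum, put
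$$\Phi_j(x)=x^{\nu_j}x^{-\nu_{j-1}},\qquad J_j\xi=\Phi_j(1/d)(\xi\otimes s),\qquad e_j=J_jJ_j^\dagger .$$
Here $J_j$ maps $V^{\otimes(j-1)}$ to $V^{\otimes(j+1)}$. We again write $r_j=1+fe_j$.

**II.B.1. Proposition.** *The $\nu_j$ can be chosen, with $\nu_0=0$ and $\nu_1=\pi_1$, so that the following hold for all $j\ge1$. Relations containing $J_0$ are omitted.*

*(a) $J_j^\dagger J_j=\delta$ and $J_{j-1}^\dagger J_j=1$.*

*(b) $\nu_{j+1}J_j=J_j\nu_{j-1}$ and $\nu_{j+1}J_{j-1}=J_{j-1}\nu_{j-1}$.*

*(c) $\nu_{j+1}$ commutes with $e_1,\dots,e_j$, and $e_j$ commutes with $e_1,\dots,e_{j-2}$.*

*(d) $r_j(x/y)\,\Phi_{j+1}(y)\Phi_j(x)=\Phi_{j+1}(x)\Phi_j(y)\,R_j(x/y)$.*

*In particular the $e_j$ are hermitian Temperley–Lieb generators with loop weight $\delta$.*

*Proof.* The first relation in (b) implies
$$\Phi_{j+1}(dy)\Phi_j(y)(\xi\otimes s)=(dy)^{\nu_{j+1}}J_j\,(dy)^{-\nu_{j-1}}\xi=J_j\xi .\tag{13}$$

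For $j=1$ we have $J_1=s_1+s_2/d$, so $e_1$ is the constant matrix in (10). Put $\nu_2=0$ on $s_1,s_2$, and $\nu_2=2\pi_1+(\pi_1-\pi_2)^2$ on their complement. Then (a)–(c) are clear. Relation (d) is (10) on the singlets and an identity between monomials on the complement.

Let $j\ge2$ and assume the statements for smaller indices. Define
$$\tilde R(x,z)=\Phi_j(z)R_j(x/z)\Phi_j(x)^{-1},\qquad J(x)\xi=\Phi_j(x/d)(\xi\otimes s),\qquad I(x)=J_{j-1}\Phi_{j-1}(x)^{-1}.$$
Both $I(x)$ and $J(x)$ map $V^{\otimes(j-1)}$ to $V^{\otimes(j+1)}$, and $J(1)=J_j$. Take $x,y,z$ on the unit circle, where $\tilde R$ is unitary. By (d) for $j-1$, equation (11) becomes
$$r_{j-1}(y/z)\,\tilde R(x,z)\,r_{j-1}(x/y)=\tilde R(x,y)\,r_{j-1}(x/z)\,\tilde R(y,z).\tag{14}$$

*Step 1: the Temperley–Lieb relations.* Write (12) with argument $x/z$ on the sites $j-1,j,j+1$, and apply $\Phi_j(z)\Phi_{j-1}(x/d)$. Using (13) and (d) for $j-1$, together with (9), we get
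$$\tilde R(x,z)J_{j-1}=\big(f(x/z)+e_{j-1}\big)J(x)\Phi_{j-1}(z).$$
At $z=x$ this gives $J_{j-1}^\dagger J(x)=\Phi_{j-1}(x)^{-1}$, because $J_{j-1}$ is injective. Hence $I(x)^\dagger J(x)=1$, and
$$\tilde R(x,z)I(z)=I(x)+f(x/z)J(x).\tag{15}$$
On the unit circle (9) gives $f+\bar f+\delta|f|^2=0$. Since $I^\dagger I=\delta$, multiplying (15) by its adjoint gives $J(x)^\dagger J(x)=\delta$. This proves (a). It also shows that $e_{j-1}=I(x)I(x)^\dagger$ and $e(x)=J(x)J(x)^\dagger$ obey the Temperley–Lieb relations.

Apply $\tilde R(z,x)=\tilde R(x,z)^{-1}$ to (15) and exchange $x$ and $z$. The result is
$$\tilde R(x,z)J(x)=\big(1+\delta f(x/z)\big)J(z)\quad\text{with the roles of the arguments of }J\text{ fixed by (15), namely}$$
$$\tilde R(x,z)J(z)=\big(1+\delta f(x/z)\big)J(x).\tag{16}$$
Only the form (16) is asserted and used. In detail, (15) gives $I(z)=I(z)+f(z/x)J(z)+f(x/z)\tilde R(z,x)J(x)$, and $-f(z/x)/f(x/z)=1+\delta f(z/x)$ by (9).

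*Step 2: a cocycle.* Define a unitary operator $\psi(x,z)$ by
$$\tilde R(x,z)=\psi(x,z)\big[1+f(x/z)e(z)\big].$$
By (15) and (16), $\psi(x,z)J(z)=J(x)$ and $\psi(x,z)I(z)=I(x)$. Thus $\psi(x,z)$ commutes with $e_{j-1}$ and conjugates $e(z)$ into $e(x)$.

In (14) move all factors $\psi$ to the left. The remaining factors cancel by the Yang–Baxter equation for $e_{j-1}$ and $e(z)$. Therefore
$$\psi(x,z)=\psi(x,y)\psi(y,z).$$

*Step 3: the operator $\nu_{j+1}$.* For $|\lambda|=1$ the definitions give
$$J(\lambda x)=\lambda^{\nu_j}J(x)\lambda^{-\nu_{j-1}},\qquad\psi(\lambda x,\lambda z)=\lambda^{\nu_j}\psi(x,z)\lambda^{-\nu_j}.$$
So $U(x)=\psi(1,x)x^{\nu_j}$ satisfies
$$U(x)U(y)=\psi(1,x)\psi(x,xy)(xy)^{\nu_j}=U(xy).$$
Being a continuous unitary representation of the circle, it has the form $U(x)=x^{\nu_{j+1}}$ with $\nu_{j+1}$ hermitian and of integer spectrum.

With this definition $\Phi_{j+1}(x)=\psi(1,x)$, and $\tilde R(x,y)=\Phi_{j+1}(x)^{-1}r_j(x/y)\Phi_{j+1}(y)$. This is (d), which extends to complex arguments by rationality. Moreover
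$$U(x)J_j=\psi(1,x)J(x)x^{\nu_{j-1}}=J_jx^{\nu_{j-1}},\qquad U(x)J_{j-1}=\psi(1,x)I(x)x^{\nu_{j-1}}=J_{j-1}x^{\nu_{j-1}}.$$
This is (b), and it implies that $\nu_{j+1}$ commutes with $e_j$ and $e_{j-1}$.

Finally, $e_j$ and $\nu_{j+1}$ are built from $\nu_j$, $\nu_{j-1}$ and operators on the sites $j,j+1$. All of these commute with $e_1,\dots,e_{j-2}$, which proves (c). ∎

Differentiating (d) at $x=y=1$ gives
$$h_j=e_j-v(\nu_{j+1}-2\nu_j+\nu_{j-1}).\tag{17}$$
Induction on $k$, starting from (b) and using (17), gives
$$\nu_{k+2}J_1=J_1\nu_k,\qquad e_{k+2}J_1=J_1e_k.\tag{18}$$
Here $J_1$ inserts $s_1+s_2/d$ in front of the chain.

### C. The Boundary Operator

Put $\mathcal K(x)=\Phi_L(1/x)\,x^{-2\pi_L}\,\Phi_L(x)^{-1}$. The second differences in (17) telescope, and
$$H_L=\sum_{j=1}^{L-1}e_j+\frac v2\,\mathcal K'(1).\tag{19}$$

**II.C.1. Lemma.** *Let $Y(x,y)=\mathcal K(x)r_{L-1}(xy)\mathcal K(y)$. Then:*

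*(K1) $\mathcal K$ is a Laurent polynomial commuting with $e_1,\dots,e_{L-2}$. It obeys $\mathcal K(1)=1$, and $\mathcal K(x)^\dagger=\mathcal K(1/x)=\mathcal K(x)^{-1}$ for $|x|=1$.*

*(K2) $r_{L-1}(x/y)Y(x,y)=Y(y,x)r_{L-1}(x/y)$.*

*(K3) $Y(y,dy)e_{L-1}=\big(1+\delta f(dy^2)\big)e_{L-1}$.*

*In addition $\mathcal K(i)=1$.*

*Proof.* (K1) follows from II.B.1(c). By II.B.1(d) and (13), it suffices to prove (K2) and (K3) with $R$, $x^{-2\pi_L}$ and $s$ in place of $r$, $\mathcal K$ and $e_{L-1}$.

Off the singlets all factors commute. On the singlets, (10) turns $Y(x,y)$ into $(y/x)^\pi r_1(xy)(x/y)^\pi$. Then (K2) holds because $r_1(xy)$ and $r_1(x/y)$ commute, and (K3) holds because $d^{-\pi}s=J_1$.

Let $Z_j=(-1)^{\pi_j}$. Since $R_j(-1)=Z_jZ_{j+1}$ and $r_j(-1)=1$, relation (d) gives $\Phi_j(-1)=Z_j$. Hence $\Phi_L(-x)=\Phi_L(x)Z_L$, and $\mathcal K(i)=1$. ∎

## III. The Spectrum

### A. Classification of Representations

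A *tower* is a sequence of finite-dimensional Hilbert spaces $E_L$ with two structures:

1. Each $E_L$ carries hermitian generators $e_1,\dots,e_{L-1}$ and, for $L\ge1$, an operator $\mathcal K$ obeying (K1)–(K3).
2. A unitary map from $E_{L-2}$ onto $e_1E_L$ carries $e_k$ to $e_{k+2}$ and $\mathcal K$ to $\mathcal K$.

By (18) the spaces $V^{\otimes L}$ form a tower.

Since $\delta>2$, the Temperley–Lieb algebra is semisimple and has the following path model [13]. Its irreducible modules $P_{L,\ell}$ have an orthonormal basis of paths $0=\ell_0,\ell_1,\dots,\ell_L=\ell$, with steps $\pm1$ and $\ell_j\ge0$. The generator $e_j$ vanishes unless $\ell_{j-1}=\ell_{j+1}=m$. In that case it acts on the two possibilities $+-$ and $-+$ as
$$\frac1{[m+1]}\begin{pmatrix}[m+2]&\sqrt{[m][m+2]}\\ \sqrt{[m][m+2]}&[m]\end{pmatrix},\qquad[m]=\frac{d^m-d^{-m}}{d-d^{-1}} .$$

Thus $E_L=\bigoplus_\ell P_{L,\ell}\otimes W_\ell$. By (K1) and Schur's lemma, $\mathcal K$ leaves the first $L-1$ steps alone. For $\ell_{L-1}=m$ it acts on $W_{m+1}\oplus W_{m-1}$ as a block matrix $\begin{pmatrix}A&B\\C&D\end{pmatrix}$. By the second tower property, the spaces $W_\ell$ and these blocks do not depend on $L$. The operators $A$ and $D$ preserve $\ell$, while $B$ raises it by two and $C$ lowers it by two.

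A *seed of type $(\ell,n)$* is a unit vector $\omega\in W_\ell$ with $C(x)\omega=0$ and $A(x)\omega=x^{-2n}\omega$ for all $x$.

**III.A.1. Proposition.** *Suppose that $W_0=0$ and that the operators $\mathcal K(x)$ on $E_1$ commute. Then the tower is an orthogonal sum of towers, each generated by one seed. Such a tower is determined up to unitary equivalence by the type $(\ell,n)$. Moreover $2n\in\mathbb Z$ and $n>-2$.*

*Proof.* Fix $\ell_{L-2}=m\ge1$ and label the last two steps by $++,+-,-+,--$. On the middle two labels $r_{L-1}$ is a matrix $\begin{pmatrix}a&b\\b&a'\end{pmatrix}$ with $b\not\equiv0$. Take these entries at $xy$, and mark those at $x/y$ by a bar. The components $(++,-+)$, $(-+,--)$ and $(-+,+-)$ of (K2) are
$$
\begin{aligned}
\bar b\,A_yB_x&=bB_xA_y-\bar a'b\,B_yA_x-\bar ba\,B_yD_x,\\
\bar bb\,D_xB_y&=a'A_yB_x+B_yD_x-\bar a'(a'A_xB_y+B_xD_y),\\
\bar b\,C_xB_y&=\bar b\,(B_yC_x+a'A_yA_x-aD_xD_y)+b\,(\bar aA_yD_x-\bar a'A_xD_y).
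\end{aligned}\tag{20}
$$

Let $\Omega_\ell\subset W_\ell$ be the common kernel of the $C(x)$. It is the orthogonal complement of the ranges of the $B(x)$. The first line of (20) shows that $A$ preserves the sum of these ranges. Since $A(x)^\dagger=A(1/x)$ on the circle, $A$ also preserves $\Omega_\ell$.

The $A(x)$ commute on $\Omega_\ell$. For $\ell\ge2$ this is the component $(++,++)$ of (K2), and for $\ell=1$ it is assumed. They are also unitary there for $|x|=1$. A Laurent polynomial of modulus one on the circle is a monomial. Hence $\Omega_\ell$ has an orthonormal basis of seeds with $2n\in\mathbb Z$.

Apply the component $-+$ of (K3) to a seed, with $m=\ell$ and $x=dy$. Writing $g=1/f(x^2/d)$, we find
$$D(x)\omega=\frac{[\ell+1]}{[\ell+2]}\Big\{(g+\delta)(x/d)^{2n}-\Big(g+\frac{[\ell]}{[\ell+1]}\Big)x^{-2n}\Big\}\omega .\tag{21}$$
If $n\le-2$, the coefficient of $x^{2n}$ is $d^{-2n-1}[\ell+1]/[\ell+2]\ge d^3/\delta>1$. This is impossible for a matrix element of an operator that is unitary on the circle.

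By (20), (21) and induction on $k$, the vectors $B(x_1)\cdots B(x_k)\omega$ span an invariant subspace. The action of $A,B,C,D$ on them has coefficients depending only on $(\ell,n)$. Since $C$ is adjoint to $B$, the same is true of their inner products, and orthogonal seeds generate orthogonal subspaces. By induction on $\ell$, these subspaces exhaust all the $W_\ell$. ∎

### B. Identification with the Reference Chains

**III.B.1. Proposition.** *For $\ell\ge1$ and integer $n\ge0$, the spaces of $H^{(n)}_{\ell+2M,M}$ with $M\ge0$ form the tower generated by a seed of type $(\ell,n)$.*

*Proof.* The maps between lengths insert $\delta^{-1/2}s_0$ in front of the chain. The case $n=0$ is clear, so let $n\ge1$. Property (K1) follows from $T(u)^\dagger=T(1/u)=T(u)^{-1}$ on the circle.

With $\gamma_x=x^{-\sigma^z/2}$, the matrix
$$\check r(x/y)=(\gamma_y\otimes\gamma_x)\,r(x/y)\,(\gamma_x\otimes\gamma_y)^{-1}$$
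is the symmetric six-vertex matrix in braid form. Its weights are in the ratio
$$\big(du-(du)^{-1}\big):(u-u^{-1}):(d-d^{-1}),\qquad u=y/x.$$
In this gauge (K2) is the reflection equation, and (K3) fixes the Sklyanin determinant.

The trivial solution $\mathcal K=1$ becomes $u^{-\sigma^z}$. By spin reversal, $u^{\sigma^z}$ is a solution with the same determinant. The relations $d^N\beta^\dagger=\beta^\dagger d^{N+1}$ and $[\beta,\beta^\dagger]=(1-d^{-2})d^{-2N}$ show that $T$ is a six-vertex Lax operator. Its quantum determinant is $-d^{-2N}-\beta^\dagger\beta=-1$.

By Sklyanin's construction [14], $K(u)\mapsto T(u)K(u)T(1/u)^{-1}$ preserves the reflection equation and multiplies the determinant by the quantum determinants of the two outer factors. Here their product is one. So (4) obeys (K2) and (K3).

It remains to find the seeds. A seed of type $(\ell',n')$ is a vector $\omega$ at length $\ell'$ with $e_j\omega=0$ for all $j$ and $\mathcal K\omega=u^{2n'}\omega$. The first condition makes each spin component of $\omega$ $q$-symmetric, so that all arrangements of its up and down spins occur. Since $M<\ell'$, we have $\Pi_\uparrow\omega\ne0$, where $\Pi_\uparrow$ projects the last spin on $\uparrow$.

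The highest term of (4) is $u^{2n}\,\Pi_\uparrow d^{-2\sum N_i}$. Hence $n'=n$ and $\Pi_\uparrow d^{-2\sum N_i}\omega=\omega$. So $\omega$ has no bosons and no down spins. Up to a phase it is the only seed, and III.A.1 finishes the proof. ∎

We apply this to the electron tower. For $L=2$ the operator $\mathcal K$ is the identity on $s_1,s_2$. Therefore $W_0=\mathbb C$ splits off with $\mathcal K=1$, giving one copy of $H^{(0)}_{L,L/2}$.

For $L=1$ we have $\mathcal K=x^{-4\pi_1}$, so III.A.1 applies to the remainder. The condition $\mathcal K(i)=1$ makes every $n$ an even integer, and hence $n\ge0$. By (19) and III.B.1, equation (6) holds with some multiplicities $\mu_d(\ell,n)$ independent of $L$.

### C. Multiplicities

*Independence of $d$.* Since $H^{(n)}_{L,0}=-vn$, the spectra determine the multiplicities recursively in $L$. For any $L_0$ there are only countably many possible tables $(\mu_d(\ell,n))_{\ell\le L_0}$. One of them therefore occurs for uncountably many $d>2$.

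The corresponding identities between characteristic polynomials are real analytic in $d>2$ and continuous at $d=2$. They hold for all $d\ge2$. So $\mu$ does not depend on $d$, and we can compute it from the characters $\lim_{d\to\infty}{\rm Tr}\,y^{H/d}$.

*The electron chain.* The limit of $H_L/d$ is diagonal. It counts the neighbouring pairs $|a+,a-\rangle$, minus the number of maximal blocks of colour 2. Words of a single colour, including the empty word, have the generating function
$$\Gamma=\big(1-2\tau+(1-y)\tau^2\big)^{-1},$$
where $\tau$ counts sites. Summing over alternating blocks gives
$$Z=\sum_{L\ge0}\tau^L\lim_{d\to\infty}{\rm Tr}\,y^{H_L/d}=\Gamma+\frac{\Gamma^2(\Gamma-1)}{y-(\Gamma-1)^2}.\tag{22}$$

*The reference chains.* Here $e_j/d$ tends to the projector on $\downarrow\uparrow$. In the limit, $T$ multiplies $|{\uparrow},0\rangle$ by $u$ and exchanges $|{\uparrow},k\rangle$ with $|{\downarrow},k-1\rangle$ for $k\ge1$.

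Let $\sigma_0$ be the last spin, and let $\sigma_1,\dots,\sigma_{n-1}$ be its values after passing $T_1,\dots,T_{n-1}$. The return pass undoes all exchanges. So $\mathcal K^{(n)}$ is diagonal and equals $u^{2p}$, where
$$p=\tfrac12(\sigma_0+\sigma_{n-1})+\#(\uparrow\uparrow)=n-2\,\#(\downarrow\uparrow)-2\cdot\mathbf 1[\sigma_{n-1}=\downarrow].$$
The pairs are counted in the sequence $\sigma_i$, in which $\downarrow\downarrow$ never occurs. Hence the limit of $H^{(n)}/d$ is $-n/2$ plus the number of maximal runs of down spins in the chain extended by $\sigma_1,\dots,\sigma_{n-1}$.

Give weight $z$ to each down spin or boson, and weight $y$ to each run. A spin then contributes the transfer matrix $G=\begin{pmatrix}1&yz\\1&z\end{pmatrix}$, and a boson site contributes $(G-z)/(1-z)$. Put $\langle X\rangle=(1,0)X(1,1/y)^T$. Since $(G-z)(1,1/y)^T=(1,1)^T$, the character is
$$\chi^{(n)}_{L,M}=[z^M]\ y^{-n/2}(1-z)^{1-n}\big\langle G^L(G-z)^n\big\rangle .$$
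This also holds for $n=0$, where the factor $1-z$ selects highest weight vectors.

*Comparison.* Set $z=\zeta^2$ and integrate over a small circle, with $|\tau|$ much smaller than its radius:
$$\sum_M\tau^{\ell+2M}\chi^{(n)}_{\ell+2M,M}=\oint\frac{d\zeta}{2\pi i}\ \zeta^\ell\,y^{-n/2}(1-\zeta^2)^{1-n}\big\langle(G-\zeta^2)^n(\zeta-\tau G)^{-1}\big\rangle .$$
Let $t$ be the small root of $t+t^{-1}=\tau^{-1}+(1-y)\tau$. Then
$$\det(\zeta-\tau G)=-\tau\zeta(\zeta-t)(\zeta-t^{-1}),\qquad\langle{\rm adj}(\zeta-\tau G)\rangle=\zeta .$$
There is no pole at $\zeta=0$: at that point $(1,0)G=(1,0)$, and the first row of the adjugate vanishes. At $\zeta=t$ the matrix $G$ acts on the adjugate as $t/\tau$. The integral therefore equals
$$\frac t\tau\,t^\ell(1-t^2)^{-n}\theta^{n/2},\qquad\theta=\frac{(t/\tau-t^2)^2}{y}.$$

We take $t$ and $\theta$ as independent variables. In terms of them
$$\tau=t\,\frac{\theta-t^2}{\theta-t^4},\qquad y=\frac{\theta(1-t^2)^2}{(\theta-t^2)^2},\qquad\Gamma=\frac{\theta-t^4}{(1-t)^2(\theta-t^2)} .$$
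Substitution in (22) gives
$$\sum_{\ell,n}\mu(\ell,n)\,t^\ell(1-t^2)^{-n}\theta^{n/2}=\frac\tau t\,Z=\frac{1-2t+(2t-t^2)\theta}{(1-2t)^2-(2t-t^2)^2\theta}.$$
The series converges for small $t$, because $\sum_n\mu(\ell,n)\le4^\ell$ and $H_\ell\ge-v(\ell+1)$ forces $n\le\ell+1$. Expanding in $\theta$ gives $\mu(\ell,0)=2^\ell$ and (7). This proves Theorem I.C.1. ∎

### D. The Bethe Equations

In the symmetric gauge of III.B, the reference chain is one of Sklyanin's open chains [14]. Its double-row monodromy matrix is built by adding the spins one at a time,
$$\mathcal U_0=\check r_{01}\,\hat{\mathcal U}_1\,\check r_{01}.$$
Here $0$ is the auxiliary space, and $\hat{\mathcal U}_1$ is the matrix of the shorter chain with site 1 as its auxiliary space. The recursion starts from $\gamma_x^{-1}\mathcal K^{(n)}\gamma_x^{-1}$. Call the entries $\mathcal A,\mathcal B,\mathcal C,\mathcal D$, put $w=du^2$, and let $|0\rangle$ be the state with $M=0$.

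We use the following results of the algebraic Bethe Ansatz [14, 15].

1. The transfer matrices $\mathsf t(w)$ are commuting Laurent polynomials. They obey $\mathsf t(d)=\alpha_0(d)$ and $H^{(n)}=-v\,w\partial_w(\mathsf t/\alpha_0)|_{w=d}$.
2. The leading term of $\mathsf t$ is $d^{L+1-2M}w^{L+n}$. For $n=0$, on highest weight vectors, $d^{2M-L-1}w^L$ is added to it.
3. The span $\mathcal S$ of the vectors $\mathcal B\cdots\mathcal B|0\rangle$ is invariant under all four entries.
4. For generic $w_0,\dots,w_M$ put $\Psi_k=\prod_{i\ne k}\mathcal B(w_i)|0\rangle$ and $Q_k(w)=\prod_{i\ne k}(w+w^{-1}-w_i-w_i^{-1})$. Let $\mathcal LQ$ be the right side of the Baxter equation (8), and let $\phi_k=dw_k-(dw_k)^{-1}$. Then
$$\mathsf t(w_j)\Psi_j=\sum_{k=0}^M\frac{\phi_j}{\phi_k}\,\frac{(\mathcal LQ_j)(w_k)}{Q_k(w_k)}\,\Psi_k .\tag{23}$$

The factors $w^{\pm n}$ in $\mathcal L$ come from the vacuum eigenvalue $u^{2n}$ of (4) and from (K3).

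**III.D.1. Lemma.** *$\mathcal S$ is the whole space.*

*Proof.* On the unit circle $\mathcal U(u)^\dagger=\mathcal U(1/u)=\mathcal U(u)^{-1}$, so $\mathcal S^\perp$ is invariant. Suppose that it is nonzero, and let $\mathcal N$ be its part with least $M$. Then $M\ge1$ and $\mathcal C\mathcal N=0$.

By the recursion, $\mathcal C'(1)$ is a nonzero multiple of $\sigma_1^+$. So the first spin is up on $\mathcal N$. The recursion then shows that $\hat{\mathcal C}$ annihilates the remaining factor and that $\mathcal A$ acts as $\hat{\mathcal A}$. Repeating this, all spins are up, which is already a contradiction for $n\le1$.

For $n\ge2$, the operator $\mathcal A|_{\mathcal N}$ is a unitary Laurent polynomial with highest coefficient $d^{-2M}$. Its determinant must be a monomial of modulus one. This forces $M=0$, again a contradiction. ∎

We now use a linear system of the kind introduced by Belliard and Slavnov [16]. Each eigenspace of $H^{(n)}_{L,M}$ contains a joint left eigenvector $\langle\Psi|$ of the $\mathsf t(w)$, with eigenvalue $\Lambda(w)$. By the lemma, the numbers $\langle\Psi|\Psi_k\rangle$ are nonzero for generic $w_i$. Since $Q_j(w_k)=0$ for $k\ne j$, equation (23) gives
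$$\sum_k\big((\mathcal L-\Lambda)Q_j\big)(w_k)\,\frac{\langle\Psi|\Psi_k\rangle}{\phi_kQ_k(w_k)}=0,\qquad j=0,\dots,M .$$

The $Q_j$ form a basis of the polynomials in $w+w^{-1}$ of degree at most $M$. If $\mathcal L-\Lambda$ were injective on that space, evaluation of its image at $M+1$ generic points would be invertible. This contradicts the last equation. So $(\mathcal L-\Lambda)Q=0$ for some $Q\ne0$. Comparison of leading terms shows that $Q$ has degree $M$. This proves Theorem I.C.2. ∎

## IV. The Ground State

In this chapter $d=2$ and $L$ is even. The ground state of $\mathcal H_L$ is the top eigenvector of $H_L$.

### A. Uniqueness and Energy

We use Lieb's reflection positivity argument [17]. Choose orthonormal bases in which $s_a=\sum_{i=1}^2|ai,ai\rangle$. Write a state as a matrix $X$, whose rows label the left half of the chain and whose columns label the mirrored right half. Then
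$$H_LX=H'X+XH'-vX+\sum_\alpha O_\alpha XO_\alpha^\dagger .$$
Here $H'$ is the real symmetric hamiltonian of the left half. The $O_\alpha$ are positive multiples of the sixteen matrix units and the two colour projectors on site $L/2$.

The operators $H'$ and $O_\alpha$ generate all operators on the left half. Indeed, suppose that all operators on the sites beyond $k$ have been obtained. The colour-changing matrix elements of $H'$ on site $k+1$ then give the colour-changing matrix units on site $k$, and these generate the rest.

The top eigenspace is spanned by hermitian matrices. For such an $X$, evaluation in its eigenbasis gives $\langle|X|,H_L|X|\rangle\ge\langle X,H_LX\rangle$. So $|X|\pm X$ also lie in the top eigenspace.

Let $X_+\ge0$ be an eigenvector and let $X_+\xi=0$. Taking the expectation of the eigenvalue equation in $\xi$ gives $X_+O_\alpha^\dagger\xi=0$. The equation itself then gives $X_+H'\xi=0$. By irreducibility, $X_+$ is zero or positive definite. Thus every hermitian top eigenvector is definite. Two definite matrices cannot be orthogonal, so the top eigenvector is unique.

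The dimer state $(s_1+s_2/2)^{\otimes L/2}$ is a nonzero positive semidefinite matrix, so it overlaps the top eigenvector. It arises by repeated application of $J_1$, and therefore lies in the invariant subspace $P_{L,0}\otimes W_0$. Hence the top eigenvector lies there too, and on that subspace $H_L=\sum e_j$.

In the spin chain, the sector $S^z=0$ meets every multiplet. By the Perron–Frobenius theorem its top eigenvector is unique and overlaps $s_0^{\otimes L/2}$. So it too belongs to $P_{L,0}$. The two ground states are thus the same vector of $P_{L,0}$, with the same energy.

The ground state energy per site of (3) tends to $-v\big(1+4\sum_{k\ge1}(1+d^{2k})^{-1}\big)$ [18]. This proves I.C.3(a). ∎

### B. Fluctuations

By (17) and induction, $q_j$ commutes with $e_1,\dots,e_{j-1}$. In $V^{\otimes j}=\bigoplus_\ell P_{j,\ell}\otimes W_\ell$ it therefore acts only on $W_\ell$. The vector $J_1$ is neutral, so $q_j$ acts there as the total charge of $\ell$ sites. It follows that $|q_j|\le\ell_j$. The path height $\ell_j$ belongs to the Temperley–Lieb algebra, so its distribution can be computed in the spin chain.

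Put $m_j=-\sum_{i\le j}\sigma_i^z$. In a $U_q(sl_2)$ singlet, the Clebsch–Gordan coefficients give
$${\rm Prob}(m_j=m\mid\ell_j=\ell)=d^m/[\ell+1],\qquad m=-\ell,-\ell+2,\dots,\ell.$$
At $d=2$ this implies
$${\rm Prob}(m_j=-m)=4^{-m}\,{\rm Prob}(m_j=m),\qquad{\rm Prob}(\ell_j\ge k)\le\tfrac43\,{\rm Prob}(m_j\ge k).\tag{24}$$

We claim that $m_j$ is stochastically smaller than $2-m_j$. After a sublattice rotation, $\sum e_j$ acts on height functions as the sum of all corner flips plus the potential
$$\mathcal V(m)=\frac\delta2\sum_{j=1}^{L-1}\Big(1-\frac{(m_{j+1}-m_{j-1})^2}4\Big)+\frac v2(m_1+m_{L-1}).$$
For $0<\epsilon<1$, the kernel $\epsilon^{\sum_j|m_j-\tilde m_j|/2}\exp(\epsilon\mathcal V(m))$ equals $1+\epsilon\sum e_j+O(\epsilon^2)$. A cyclic product of such kernels defines a weight $\mathsf w$ on space-time height arrays with boundary height 0. The weight $\mathsf w'(m)=\mathsf w(2-m)$ has boundary height 2.

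If $\mathsf w(m)\mathsf w'(m')>0$, then $m\le1\le m'$ at the positions $1$ and $L-1$. Taking minima and maxima therefore leaves the linear terms of $\mathcal V$ unchanged. All other factors are exponentials of concave functions of height differences. Hence
$$\mathsf w(m\wedge m')\,\mathsf w'(m\vee m')\ge\mathsf w(m)\,\mathsf w'(m').$$
By Holley's inequality [19], this condition implies that $\mathsf w'$ stochastically dominates $\mathsf w$. Let the length of the cycle tend to infinity, and then let $\epsilon\to0$. This proves the claim.

Together with (24), the claim gives for $k\ge2$
$${\rm Prob}(m_j\ge k)\le{\rm Prob}(m_j\le2-k)\le4^{-(k-2)}\,{\rm Prob}(m_j\ge k-2).$$
Iteration gives ${\rm Prob}(m_j\ge k)\le2^{-k(k-2)/2}$, and (24) proves I.C.3(b). ∎

### C. Pair Correlations

Let $\Psi$ be the ground state and $q_j=\sum_{1\le i\le\min(j,L)}(n_i-1)$. Then $q_j\Psi=0$ unless $0<j<L$, and $\sum_j\|q_j\Psi\|^2\le CL$ by I.C.3(b). Define
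$$F_{x,R}=\frac1R\sum_{k=0}^{R-1}(q_{x+k}-q_{x-1-k})=\sum_i\Big(1-\frac{|i-x|}R\Big)_+(n_i-1).$$
For $|x-y|>R+r$ we have $[F_{x,R},\Delta_x^\dagger\Delta_y]=2\Delta_x^\dagger\Delta_y+O_r(1/R)$. Therefore
$$|\langle\Delta_x^\dagger\Delta_y\rangle|\le\|F_{x,R}\Psi\|+O_r(1/R).\tag{25}$$

The map from $(q_j\Psi)_j$ to $(F_{x,R}\Psi)_x$ is a convolution. Its Fourier multiplier has modulus
$$\frac{2\sin^2(Rp/2)}{R\,|\sin(p/2)|}\le C\min\big(R|p|,\,(R|p|)^{-1}\big),\qquad|p|\le\pi .$$
The squares of these moduli have a bounded sum over $R=1,2,4,\dots$. By Parseval's identity, $\sum_R\sum_x\|F_{x,R}\Psi\|^2\le CL$.

For large $L$, some power of two $R\in[L^{1/4},L^{1/2}]$ thus has $\sum_x\|F_{x,R}\Psi\|^2\le CL/\ln L$. Sum (25) over $x$ and $y$ and use the Schwarz inequality. The pairs with $|x-y|\le R+r$ contribute only $O_r(L^{3/2})$. This proves I.C.3(c). ∎
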